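# Hidden ferromagnetism of spin-1/2 lattice bosons with extended spin interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component lattice bosons with interconversion and an antiferromagnetic near-neighbor coupling have been studied by mean-field theory and quantum Monte Carlo simulation. The reported phases include an unpolarized superfluid and non-magnetic Mott insulators. We determine the magnetic order of this model rigorously, in the thermodynamic limit, when the two spin couplings are weak. For every hopping, every contact repulsion and every chemical potential above the band bottom, the ground state on the square lattice is a nearly saturated ferromagnet. Its moment lies along an axis that measurements of the species populations do not detect. The same proof covers the Mott insulators, the superfluid and the transitions between them.

## I. Introduction

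Bose statistics favors ferromagnetism. If the forces do not depend on spin, a fully polarized state is always among the ground states [1]. For spin-1 lattice bosons with a rotation-invariant spin interaction, the total spin of the ground state is also known exactly [2]. These results rest on rotation symmetry. The polarized multiplet has no gap above it in large volumes, so they do not settle what happens when an anisotropy is added.

Optical lattice models do contain such anisotropies. Strong-coupling expansions predict easy-plane ferromagnets and Néel states for two-component bosons [3]. Quantum Monte Carlo (QMC) studies with on-site interactions have found magnetic order in both Mott and superfluid phases [4,5].

Chang, Rousseau, Scalettar and Batrouni [6] considered a model with both interconversion and a near-neighbor antiferromagnetic (AF) coupling. Using mean-field theory and QMC on lattices up to $12\times12$, they found AF Mott insulators, an AF superfluid, and a superfluid with unequal populations. They also found a large unpolarized superfluid region and a non-magnetic insulator near the tip of the first Mott lobe. All of these phases were classified by the $z$ component of the spin.

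Rigorous methods for magnetic order mostly treat localized spins [7], small perturbations of classical models [8,9] or, recently, the half-filled Hubbard model at strong coupling [10]. We know of no earlier proof of order in the model of Ref. [6].

Here we prove that, for weak spin couplings, the whole phase diagram at positive density is occupied by a phase not identified in Ref. [6]: a ferromagnet polarized along $y$. No assumption is made about the charge gap, condensation or filling. The main step is a lower bound on the energy of domain walls. It is converted into long-range order by exponential weights [11] and a Peierls argument, in the spirit of Ref. [9]. We also use De Giorgi iteration and the comparison of exchanges along paths [12].

## II. The spin-1/2 model and its transverse order

On the periodic $L\times L$ lattice, with $U_2>0$ and $V<0$, the Hamiltonian of Ref. [6] is

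$$
H=H_0+U_2\sum_r\Big[2(S^x_r)^2-\frac{n_r}{2}\Big]+|V|\sum_{\langle rr'\rangle}S^z_rS^z_{r'},\tag{1}
$$

$$
H_0=-t\sum_{\langle rr'\rangle\sigma}(b^\dagger_{\sigma r}b_{\sigma r'}+\text{h.c.})-\mu\sum_rn_r+\frac{U_0}{2}\sum_rn_r(n_r-1).
$$

Here $\mathbf S_r=\frac12b_r^\dagger\vec\sigma\, b_r$. The bracket in Eq. (1) equals $n_\uparrow n_\downarrow+\frac12(b_\uparrow^{\dagger2}b_\downarrow^2+\text{h.c.})$, so it contains the interconversion term. We set $t=1$, let $E_0$ be the lowest energy over all particle numbers, and write $S^\alpha_{\mathbf q}=\sum_re^{i\mathbf q\cdot r}S^\alpha_r$.

**Theorem.** Let $(U_0,\mu)$ range over a compact subset of $\{U_0>0,\ \mu>-4\}$. There are $\epsilon_0,c>0$ with the following property. Suppose that $\epsilon\le\epsilon_0$, $L\ge1/\epsilon$, and

$$
\epsilon^{201/200}\le U_2,\,|V|\le\epsilon .
$$

Then every ground state of definite particle number $N$ has $N\ge cL^2$ and

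$$
\big\langle (S^y_{\mathbf 0})^2\big\rangle\ge\big(1-\epsilon^{1/100}\big)\frac{N^2}{4},\qquad
\big\langle |S^z_{\mathbf q}|^2\big\rangle\le\epsilon^{1/200}N^2\quad\text{for all }\mathbf q .\tag{2}
$$

The hypothesis allows any fixed ratio $U_2/|V|$ once both couplings are small. The condition $\mu>-4$ places the chemical potential above the band bottom. Since $\epsilon_0$ does not depend on $L$, Eq. (2) is true long-range order.

## III. Mean field and strong coupling

This section explains the choice of axis. It is not used in the proof.

The $U_2$ term penalizes a moment along $x$, and the $V$ term penalizes a uniform moment along $z$. All terms except the last are invariant under rotations about $x$. A uniform product state with $\langle S_r^z\rangle=m\neq0$ can therefore be rotated to lower its energy by $2|V|m^2$ per site. A uniform $z$ moment is thus never the mean-field minimum. The real order parameters used in Ref. [6] force $\langle S^y\rangle=0$ and exclude the rotated state.

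At unit filling, with $U_2<U_0$ and $|V|$ of order $t^2/U_0$, second-order perturbation theory [3] gives

$$
H_{\rm eff}=\sum_{\langle rr'\rangle}\big[(|V|-J_1)S^z_rS^z_{r'}-J_1S^y_rS^y_{r'}-J_2S^x_rS^x_{r'}\big],
$$

where $J_1=4t^2/(U_0-U_2)$ and $J_2=8t^2/(U_0+U_2)-J_1$. The strongest coupling changes from AF along $z$ to ferromagnetic along $y$ at $|V|=2J_1$. For $U_2/U_0=0.1$ and $|V|/U_0=0.02$ this happens at $t/U_0\approx0.047$. Reference [6] observed the loss of Néel order at $t/U_0\approx0.045$. The agreement suggests that its non-magnetic insulator at unit filling is the $y$ ferromagnet.

## IV. Exact study of the ground state

### A. Labelled particles and length scales

The substitution $b_\downarrow\to ib_\downarrow$ turns $S^y$ into $S^x$ and reverses the sign of the interconversion term. **We use this gauge from now on, so the order to be proved is along $x$.**

A configuration of $N$ labelled particles is $X=(\mathbf r,\tau)$, with positions $r_i$ and $\sigma^z$ values $\tau_i$. Bosonic states are the functions symmetric under relabelling. We have $H=H_0+H_s$, where

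$$
H_s=U_2\sum_{i<j}1_{r_i=r_j}w_{ij}+\frac{|V|}4\sum_{i<j}1_{r_i\sim r_j}\sigma_i^z\sigma_j^z,\qquad
w_{ij}=\frac{1-\sigma_i^z\sigma_j^z}{2}-\sigma_i^+\sigma_j^+-\sigma_i^-\sigma_j^- ,
$$

and $\sim$ denotes near neighbors. Equivalently,

$$
(H\phi)(X)=W(X)\phi(X)-\sum_{X'}J_{XX'}\phi(X').
$$

The sum runs over *moves*. These are hops, with $J=1$, and conversions of two equal spins on one site, with $J=U_2$. Since $J\ge0$, we have $\langle H\rangle_{|\psi|}\le\langle H\rangle_\psi$.

Let $Q_{ij}=(1-\vec\sigma_i\cdot\vec\sigma_j)/4$, so that $1-2Q_{ij}$ exchanges two spins. Write $\psi(\mathbf r)$ for the spin vector of $\psi$ at given positions. If $\psi$ is bosonic and $r_i=r_j$, then $Q_{ij}\psi(\mathbf r)=0$, and $w_{ij}$ acts on $\psi(\mathbf r)$ as $\sigma_i^y\sigma_j^y$.

Put $\lambda=\ln(1/\epsilon)$ and $\delta=\exp(-\lambda^{0.55})$. We use four scales, rounded up to integers:

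| cell | box | grain | block |
|---|---|---|---|
| $k=\lambda^{0.4}$ | $\ell=\epsilon^{-1/12}$ | $\xi=\epsilon^{-1/2}$ | $R=\epsilon^{-25/48}$ |

Partition each coordinate circle, in the same way, into nested intervals with lengths between one and two times each scale. Their products are the cells, boxes, grains and blocks. The letter $A$ denotes a union of blocks. Adding all blocks that touch it gives $A^+$, and $|A^+|\le9\cdot4|A|$.

Constants $C,c>0$ depend only on the compact parameter set, and $\epsilon$ is small. The symbol $\zeta$ denotes any factor bounded by $\exp(C\lambda^{0.95})$. Such a factor grows more slowly than every power of $1/\epsilon$.

### B. Regularity of the particle distribution

A cell is *regular* if it holds at least two particles and no site in it holds more than $2\lambda^3$. A union $D$ of cells is regular if all its cells are. Its particle number then obeys $|D|/\zeta\le N_D\le\zeta|D|$. Define

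$$
\Pi_D=\#\{\text{cells of }D\text{ with fewer than two particles}\}+\frac{U_0}{16}\sum_{r\in D}(n_r-\lambda^3)_+^2 .
$$

If $D$ is irregular, then $\Pi_D\ge1$. For $\phi\ge0$, define also

$$
\mathcal V_A(\phi)=\frac1{2\delta}\sum_{X\to X'}\big(\delta\phi(X)-\phi(X')\big)_+^2 ,
$$

summed over directed hops between sites of $A$. This quantity measures sharp drops of the wave function.

**Lemma 1.** For every $N$ and every normalized $\phi\ge0$,

$$
\mathcal V_A(\phi)+\langle\Pi_A\rangle_\phi\le\langle H\rangle_\phi-E_0+\epsilon^2|A| .
$$

*Proof.* Put $p=\phi^2$ and $\tilde W=W-\Pi_A$. Consider

$$
\tilde E(p)=\langle H\rangle_\phi-\mathcal V_A-\langle\Pi_A\rangle_\phi=\sum_Xp\,\tilde W-\sum_{\{X,X'\}}J_{XX'}\Phi(p,p'),
$$

where a prime denotes evaluation at $X'$. The function $\Phi$ depends on the move. It is symmetric and homogeneous of degree one, and $\partial_p\Phi=\Gamma(\phi'/\phi)$. For hops in $A$,

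$$
\Gamma(s)=s+\tfrac12(\delta-s)_+-\tfrac12(s-1/\delta)_+ ,
$$

and for all other moves $\Gamma(s)=s$. In both cases $\Gamma$ is increasing and $s/2\le\Gamma(s)\le s+1$. Hence $\Phi$ is increasing and concave, and

$$
\Phi(p,p')\le p\,\Gamma(s)+p'\,\Gamma(1/s)\quad\text{for all }s>0,\ \text{with equality at }s=\phi'/\phi.\tag{3}
$$

The repulsion makes $\tilde E$ grow quadratically in $N$. It therefore attains a minimum $\tilde E_0$ over all $N\geq0$ and all normalized $p$. By convexity we can choose a symmetric minimizer. Its support is closed under moves, because $\partial_p\Phi$ diverges as $p\to0$ when $p'>0$. On the support,

$$
\sum_{X'}J_{XX'}\,\Gamma(\phi'/\phi)=\tilde W(X)-\tilde E_0.\tag{4}
$$

This minimizer is bosonic, so $\tilde E_0\ge E_0-\mathcal V_A-\langle\Pi_A\rangle$. It suffices to bound the last two terms by $\epsilon^2|A|$ for the minimizer. Averages in the rest of the proof refer to it.

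*Step 1: large occupations.* Let $S$ be the set of configurations with particles $1,\dots,m$ at site $r$. Let $X^-$ be $X$ with these particles removed. For fixed spins of these particles, the restriction of $p$ to $S$ is a trial function with $N-m$ particles. Its energy is at least $\tilde E_0$ times its mass. By Eqs. (3) and (4),

$$
\sum_{X\in S}p(X)\big[\tilde W(X)-\tilde W(X^-)\big]\le\sum_{X\in S}p(X){\sum_{X'}}^{*}J_{XX'}\Gamma(\phi'/\phi),
$$

where the starred sum covers the moves involving one of the $m$ particles.

The bracket is at least $m(\frac38U_0n_r-C-\epsilon\sum_{r'\sim r}n_{r'})$. On the right, use $p\Gamma\le\frac32p+\frac12p'$ for hops and $p\Gamma\le\frac12(p+p')$ for conversions. Multiply by $N(N-1)\cdots(N-m+1)/m$. Choose $r$ to maximize $M=\langle n_r^{m+1}\rangle^{1/(m+1)}$. The inequalities of Minkowski and Hölder give

$$
\tfrac38U_0(M-m)_+^{m+1}\le5\epsilon M^{m+1}+CM^m .
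$$

If $M\ge2m(m+1)$, the left side is at least $\frac3{16}U_0M^{m+1}$, which forces $M\le C$. Thus $M\le Cm^2$ for all $m$, the case $m>N$ being trivial. Optimizing Markov's inequality yields, at every site,

$$
\mathrm{Prob}(n_r>s)\le Ce^{-c\sqrt s}.\tag{5}
$$

*Step 2: nearly empty cells.* Fix a site $r$ and a small constant $\gamma$. Let

$$
a=\lambda^{0.35},\qquad F=\sum_ie^{-|r_i-r|/a},\qquad \chi=e^{a(\gamma a^2-F)_+}-1 .
$$

We bound $Z=\tilde E(\chi^2p)-\tilde E_0\langle\chi^2\rangle$ in two ways.

By Eqs. (3) and (4) and the monotonicity of $\Phi$, a pair $\{X,X'\}$ contributes at most $|\chi^2-\chi'^2|(p+p')$ to $Z$. A hop of particle $i$ changes $aF$ by at most $2e^{-|r_i-r|/a}$. No move changes $\chi$ when $F>2\gamma a^2$. Summing over $i$ gives

$$
Z\le C\gamma a^2(\langle\chi^2\rangle+1).
$$

For the lower bound, add $\lfloor\gamma_1a^2\rfloor$ spin-up particles to $\chi^2p$. Put each independently in the lowest Dirichlet mode of a square of side $\lfloor a\rfloor$ centered at $r$. The energy per added particle is at most

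$$
-4-\mu+C(a^{-2}+\gamma+\gamma_1).
$$

Here $\gamma$ accounts for the interaction with the old particles, since $F\le\gamma a^2$ where $\chi\ne0$. The term $-\Pi_A$ rises by at most $4$, and the new conversions contribute negatively.

Fix $\gamma_1$ small and take $\gamma\le\gamma_1$. The new trial function gives $Z\ge c_1a^2\langle\chi^2\rangle$, with $c_1>0$ independent of $\gamma$. Taking $\gamma$ small enough, the two bounds imply $\langle\chi^2\rangle\le1$. Therefore

$$
\mathrm{Prob}(F\le\gamma a^2/2)\le Ce^{-c\lambda^{1.05}}.\tag{6}
$$

Let $r$ be the center of a cell. By Eq. (5), all sites satisfy $n_{r'}\le\lambda^3+|r'-r|$, except with probability $Ce^{-c\lambda^{3/2}}$. When they do, a cell with fewer than two particles has $F\le2$, because $k/a\ge\lambda^{0.05}$. Equations (5) and (6) now give $\langle\Pi_A\rangle\le Ce^{-c\lambda^{1.05}}|A|$.

*Step 3: sharp drops.* Fix neighbors $r,r'$. For $X$ with $r_i=r$, let $Y$ be obtained by moving $i$ to $r'$. Let $g_i(X)$ be the indicator that $r_i=r$ and $\phi(X)>T\phi(Y)$. Put $P=\sum_i\langle g_i\rangle$, and let $\pi(T)$ be its maximum over $r,r'$. By Eq. (5), $\pi(T)\le C$.

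Subtract Eq. (4) at $X$ from Eq. (4) at $Y$, multiply by $p(X)g_i(X)$, and sum over $X$ and $i$.

The moves not involving $i$ contribute nonnegatively to the left side. To see this, take such a move $X\to X'$, $Y\to Y'$, and put $s=\phi(X')/\phi(X)$ and $\tilde s=\phi(Y')/\phi(Y)$. Exchanging primed and unprimed if necessary, assume $\tilde s\ge s$. Then $g_i(X')\le g_i(X)$. The move and its reverse contribute $J_{XX'}$ times

$$
p\,g_i(X)\big[\Gamma(\tilde s)-\Gamma(s)\big]+p'g_i(X')\big[\Gamma(1/\tilde s)-\Gamma(1/s)\big].
$$

The second bracket is nonpositive. Replacing $g_i(X')$ by $g_i(X)$ thus lowers the expression, and the result is nonnegative by Eq. (3).

Of the remaining moves from $Y$, keep only the hop back to $X$. It contributes at least $TP/2$. This is bounded above by three contributions.

- *Hops of $i$ from $X$.* Use $\Gamma(s)\le s+1$. When $s>T/32$, use $ps=p'/s\le32p'/T$. The total is at most $(T/8+4)P+128\,\pi(T/32)/T$.
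- *Conversions involving $i$.* By Cauchy–Schwarz, these give at most $P+\epsilon^2\langle n_r^3\rangle$.
- *The potential.* We have $\tilde W(Y)-\tilde W(X)\le C(1+\sum_{|r''-r|\le2}n_{r''})$. By Eq. (5), this gives at most $TP/8+Ce^{-c\sqrt T}$.

For $T\ge40$ it follows that

$$
\pi(T)\le\frac{1024}{T^2}\,\pi(T/32)+C\big(\epsilon^2+e^{-c\sqrt T}\big).
$$

Iterate from $T=1/\delta$ down to $T=\delta^{-1/2}$. There are at least $c\lambda^{0.55}$ steps, each with a factor at most $1024\delta$. Hence $\pi(1/\delta)\le Ce^{-c\lambda^{1.1}}+C\epsilon^2$. Finally,

$$
\mathcal V_A\le2\delta|A|\,\pi(1/\delta)\le C\delta\epsilon^2|A| .
$$

Together with Step 2 this proves the lemma. ∎

For any ground state $\Psi$ of definite $N$, the function $|\Psi|^2$ is a symmetric minimizer with $A=\emptyset$. Equations (5) and (6) therefore hold for $\Psi$. Summing $\langle F\rangle\ge ca^2$ over $r$ gives $N\ge cL^2$.

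### C. Resetting the spins

Through Sec. IV E, $\psi$ is an arbitrary normalized bosonic state of definite $N$, and $e=\langle H\rangle_\psi-E_0$. Unmarked averages refer to $\psi$. Applying Lemma 1 to $|\psi|$ gives, for every $A$,

$$
\langle\Pi_A\rangle\le e+\epsilon^2|A|,\qquad\sum_{r\in A}\langle n_r^2\rangle\le\zeta|A|+Ce.\tag{7}
$$

We build a trial state by flipping each spin independently with probability $\sin^2\theta_{r_i}$, where

$$
\theta_r=\frac\pi4\Big(1-\frac{\mathrm{dist}(r,A)}R\Big)_+ .
$$

Let $K_{\mathbf r}(\eta,\tau)$ be the resulting probability of going from spins $\eta$ to spins $\tau$. Define the spin vectors

$$
\Xi(\mathbf r,\tau)_\eta=\sqrt{K_{\mathbf r}(\eta,\tau)}\;\psi(\mathbf r,\eta).
$$

Write $\Xi(X)=\phi(X)u(X)$, with $\phi\ge0$ and $\|u\|=1$. The state $\phi$ has the same position distribution as $\psi$. In it, every spin in $A$ points along $+x$. Set

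$$
\kappa(X,X')=\tfrac12\phi\phi'\|u-u'\|^2+\frac1{2\delta}(\delta\phi-\phi')_+^2,
$$

$$
\mathcal K_A=\sum_{\text{directed hops in }A}\kappa,\qquad\Delta_A=\langle H_s\rangle_\psi-\langle H_s\rangle_\phi .
$$

We need some further notation. For a region $D$, let $\bar\sigma^\alpha_D$ be the average of $\sigma_i^\alpha$ over its particles, and zero if it is empty. Call two particles *linked* if they lie in the same regular cell or in two regular cells sharing a side. Let $\mathcal Q_D=\sum Q_{ij}$, summed over linked pairs in $D$. For a box $B$, let $d_B^y$ count its on-site pairs and $d_B^z$ its near-neighbor pairs. Put

$$
\mathcal M_A=\sum_{B\subset A}\sum_{\alpha=y,z}\big\langle d_B^\alpha(\bar\sigma_B^\alpha)^2\big\rangle .
$$

**Lemma 2.** The following inequalities hold:

$$
\mathcal K_A+\Delta_A\le2e+\zeta|A|/R^2,\tag{8}
$$

$$
\langle\mathcal Q_A\rangle\le\zeta\mathcal K_A,\tag{9}
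$$

$$
\ell^2\sum_{B\subset A}\sum_{\alpha=y,z}\big\langle1_{B\text{ regular}}(\bar\sigma^\alpha_B)^2\big\rangle\le\zeta(\mathcal M_A+\mathcal K_A).\tag{10}
$$

*Proof.* For a hop from site $r$ to site $r'$,

$$
\sum_\tau\langle\Xi(\mathbf r,\tau),\Xi(\mathbf r',\tau)\rangle=\cos(\theta_r-\theta_{r'})\,\langle\psi(\mathbf r),\psi(\mathbf r')\rangle .
$$

Also $\phi\phi'-\mathrm{Re}\langle\Xi,\Xi'\rangle=\frac12\phi\phi'\|u-u'\|^2$. Summing over hops gives

$$
\langle H_0\rangle_\psi-\langle H_0\rangle_\phi\ge\mathcal K_A-\mathcal V_A(\phi)-CR^{-2}\sum_{r\in A^+}\langle n_r\rangle .
$$

Lemma 1 for $\phi$, together with Eq. (7), gives Eq. (8).

Next, move one particle within a cell of $A$, or between two cells of $A$ sharing a side. Use a fixed shortest path $X_0,\dots,X_m$, so that $m\le6k$. For any spin operator $0\le O\le1$ we claim that

$$
\langle\Xi(X_0),O\Xi(X_0)\rangle\le\zeta\Big[\langle\Xi(X_m),O\Xi(X_m)\rangle+\sum_j\kappa(X_j,X_{j+1})\Big].\tag{11}
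$$

Suppose first that $\phi(X_{j+1})\ge\frac\delta2\phi(X_j)$ at every step. All amplitudes on the path are then at least $(\delta/2)^{6k}\phi(X_0)\ge\phi(X_0)/\zeta$. The triangle inequality for $\|O^{1/2}u\|$ proves the claim. Otherwise, at the first step where this condition fails,

$$
\phi(X_0)^2\le\zeta\phi(X_j)^2\le\zeta\kappa(X_j,X_{j+1}),
$$

and the claim holds again.

If $O$ acts only on spins in $A$, it commutes with the multiplier $\sqrt{K_{\mathbf r}}$. Summing Eq. (11) over $\tau$ then replaces $\Xi$ by $\psi$.

For Eq. (9), take $O=Q_{ij}$ and move $i$ onto $j$. The first term on the right of Eq. (11) vanishes. A given hop is used at most $Ck^4\lambda^3$ times, since this bounds the choices of starting site, target site and $j$.

For Eq. (10), take $O=(\bar\sigma_B^\alpha)^2$. A regular box has at least $\ell^2/\zeta$ cells, and in each we select two particles. Move the first onto the second if $\alpha=y$. Move it next to the second, within the cell, if $\alpha=z$. The set of particles in $B$ is unchanged, and so is $O$. Each final configuration arises at most $Ck^2d_B^\alpha$ times, and each hop at most $Ck^4$ times. Summing Eq. (11) proves Eq. (10). ∎

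### D. The spin-dependent energy

The reset removes the anisotropy energy inside $A$. We must show that it creates almost none in the surrounding collar.

**Lemma 3.** $\ \Delta_A\ge\frac14\epsilon^{201/200}\mathcal M_A-e-\zeta|A|/R^2$.

*Proof.* Fix $\mathbf r$ and let $v=\psi(\mathbf r)/\|\psi(\mathbf r)\|$. Write $\langle\cdot\rangle_{\mathbf r}$ for averages in $v$, and $\langle\cdot\rangle'_{\mathbf r}$ for averages in its reset version. Directly from the definition,

$$
\langle\sigma_i^z\sigma_j^z\rangle'_{\mathbf r}=\cos2\theta_{r_i}\cos2\theta_{r_j}\,\langle\sigma_i^z\sigma_j^z\rangle_{\mathbf r}.\tag{12}
$$

For an on-site pair in $A$, $\langle w_{ij}\rangle'_{\mathbf r}=0$. For an on-site pair with $\theta_{r_i}=0$, Cauchy–Schwarz gives $\langle w_{ij}\rangle'_{\mathbf r}\le\langle w_{ij}\rangle_{\mathbf r}$.

Only pairs within $A^+$ can therefore contribute negatively to $\Delta_A$. Hence $\Delta_A\ge-C\epsilon\sum_{r\in A^+}\langle n_r^2\rangle$. Equations (7)–(9) now give a preliminary bound, valid for every union of blocks:

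$$
\langle\mathcal Q_A\rangle\le\zeta(e+\epsilon|A|).\tag{13}
$$

Let $B^*$ be the union of a box $B$ and its eight neighbors, and define

$$
\omega_B=\ell^{-1/2}+\ell^3\langle\mathcal Q_{B^*}\rangle_{\mathbf r}^{1/2}.
$$

Suppose that $B^*$ is regular, $r_i\in B$, $j\neq i$ and $|r_i-r_j|\le1$. We claim that

$$
\big|\langle\sigma_i^\alpha\sigma_j^\alpha\rangle_{\mathbf r}-\langle(\bar\sigma_B^\alpha)^2\rangle_{\mathbf r}\big|\le\zeta\omega_B,\tag{14}
$$

$$
\langle w_{ij}\rangle'_{\mathbf r}\le\langle w_{ij}\rangle_{\mathbf r}+\zeta\omega_B\qquad\text{if }r_i=r_j.\tag{15}
$$

Let $n=N_{B^*}$. Every permutation of these $n$ spins is a product of at most $Cn\ell$ exchanges of linked pairs. Averaging over permutations shows that $v$ is within distance $\zeta\omega_B$ of a unit vector symmetric in these spins. The reset is 1-Lipschitz in $v$, so we may assume that $v$ is symmetric in them. Equation (14) then holds with error $2/N_B\le\zeta\ell^{-2}$.

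For Eq. (15), put $q=\sin^2\theta_{r_i}$. If $q\le1/\ell$, removing the flips of $i$ and $j$ changes the reset vector by at most $C\ell^{-1/2}$. Without these flips, Eq. (15) holds with no error.

If $q>1/\ell$, replace $\theta$ throughout $B^*$ by $\theta_{r_i}$. This changes the reset vector by at most $Cn\ell/R\le\ell^{-1/2}$. By Eq. (14), $\langle w_{ij}\rangle_{\mathbf r}\ge-\zeta\omega_B$. It thus suffices to show that $\langle w_{ij}\rangle'_{\mathbf r}\le\zeta\ell^{-1/2}$.

This average is a convex function of $|v|^2$. We may therefore assume that the spins outside $B^*$ are fixed, and that those inside are uniformly distributed with a fixed number of up spins. After the flips, the number $M$ of up spins in $B^*$ is a sum of $n$ independent Bernoulli variables, each of variance $q(1-q)$. Its law $f_M$ is unimodal, with maximum at most $C/\sqrt{nq}$. Counting configurations gives

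$$
\langle w_{ij}\rangle'_{\mathbf r}=\frac2{n(n-1)}\sum_M\Big[f_MM(n-M)-\sqrt{f_Mf_{M+2}(M+1)(M+2)(n-M)(n-M-1)}\Big].
$$

The square root is at least $\min(f_M,f_{M+2})\,M(n-M-1)$. Hence

$$
\langle w_{ij}\rangle'_{\mathbf r}\le\frac Cn+C\sum_M|f_M-f_{M+2}|\le\frac C{\sqrt{nq}}\le\zeta\ell^{-1/2},
$$

which proves Eq. (15).

Now sum over the interacting pairs. If $B^*$ is regular, at most $\zeta\ell^2$ pairs meet $B$. By Eqs. (12), (14) and (15), each contributes at least $-\zeta\epsilon\omega_B$ to $\Delta_A$. A pair inside a box $B\subset A$ contributes in addition its coupling times $\langle(\bar\sigma_B^\alpha)^2\rangle_{\mathbf r}$.

If $B^*$ is irregular, the pairs meeting $B$ and the terms of $B$ in $\epsilon\mathcal M_A$ are bounded by $C\epsilon\sum_{r\in B^*}n_r^2\le\zeta\epsilon\ell^2\Pi_{B^*}$. Therefore

$$
\Delta_A\ge\tfrac14\epsilon^{201/200}\mathcal M_A-\zeta\epsilon\ell^2\sum_{B\subset A^+}\langle\omega_B+\Pi_{B^*}\rangle .
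$$

Use $\sqrt s\le\epsilon^{1/2}+\epsilon^{-1/2}s$, and apply Eqs. (7) and (13) to $(A^+)^+$. The error term is at most

$$
\zeta\Big[\big(\epsilon\ell^{-1/2}+\epsilon^{3/2}\ell^3\big)|A|+\epsilon^{1/2}\ell^5(e+\epsilon|A|)\Big].
$$

Since $\ell\approx\epsilon^{-1/12}$ and $R^{-2}\approx\epsilon^{25/24}$, this is at most $e+\zeta|A|/R^2$. ∎

### E. The energy of domain walls

For a grain $G$, define the regularized magnetization

$$
m_G=\frac{N_G}{N_G+\xi^{3/2}}\;\bar\sigma^x_G .
$$

These operators commute and satisfy $|m_G|\le1$. The next result bounds $H$ below by a ferromagnetic Ising energy on the lattice of grains.

**Proposition 4.** Let $\Lambda=\epsilon^{-1/150}$. For every union of blocks $A$,

$$
\sum_{\langle GG'\rangle\subset A}(1-m_Gm_{G'})\le\Lambda\Big(H-E_0+\frac{|A|}{R^2}\Big),\tag{16}
$$

where the sum runs over adjacent grains in $A$.

*Proof.* Suppose that $D=G\cup G'$ is regular. The definition of $Q_{ij}$ gives

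$$
1-\bar\sigma^x_G\bar\sigma^x_{G'}=\frac4{N_GN_{G'}}\sum_{i\in G,\,j\in G'}Q_{ij}+\sum_{\alpha=y,z}\bar\sigma_G^\alpha\bar\sigma_{G'}^\alpha .\tag{17}
$$

Choose one representative particle in each cell. Join $i$ to $j$ through representatives, first along a row of cells and then along a column. The chain has at most $C\xi$ links. The exchange of $i$ and $j$ is a product of link exchanges, each used at most twice. The triangle and Cauchy–Schwarz inequalities give $Q_{ij}\le C\xi\sum_{\text{chain}}Q$.

A given link is used by at most $\zeta\xi^3$ pairs, while $N_GN_{G'}\ge\xi^4/\zeta$. The first term of Eq. (17) is thus at most $\zeta\mathcal Q_D$.

For the second term, use $2\bar\sigma_G^\alpha\bar\sigma_{G'}^\alpha\le(\bar\sigma_G^\alpha)^2+(\bar\sigma_{G'}^\alpha)^2$ and

$$
(\bar\sigma_G^\alpha)^2\le\sum_{B\subset G}\frac{N_B}{N_G}(\bar\sigma_B^\alpha)^2\le\zeta\epsilon\ell^2\sum_{B\subset G}(\bar\sigma_B^\alpha)^2 .
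$$

Replacing $\bar\sigma^x$ by $m$ costs at most $\zeta\xi^{-1/2}$ per pair of grains. If $D$ is irregular, we simply use $1-m_Gm_{G'}\le2\Pi_D$.

By Eqs. (7), (9) and (10), the expectation of the left side of Eq. (16) is at most

$$
\zeta\big(\mathcal K_A+\epsilon\mathcal M_A+e+\xi^{-5/2}|A|\big).
$$

Equation (8) and Lemma 3 give

$$
\mathcal K_A+\tfrac14\epsilon^{201/200}\mathcal M_A\le3e+\zeta|A|/R^2 .
$$

The proposition follows, because $\xi^{-5/2}\le R^{-2}$ and $\zeta\epsilon^{-1/200}\le\Lambda$. ∎

### F. Long-range order

Let $\Psi$ be a ground state of definite $N$. We work in the basis of positions and $\sigma^x$ values, where all $m_G$ are diagonal. Probabilities and averages now refer to $\Psi$.

Let $f$ be the left side of Eq. (16), and put $\psi_\beta=e^{\beta f}\Psi$ for $0\le\beta\le1$. The eigenvalue equation gives

$$
\langle\psi_\beta,(H-E_0)\psi_\beta\rangle=-\frac12\sum_{Z,Z'}H_{ZZ'}\overline{\Psi(Z)}\Psi(Z')\big(e^{\beta f(Z)}-e^{\beta f(Z')}\big)^2 .
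$$

Each off-diagonal term of $H$ is a hop, or changes at most two spins on equal or neighboring sites. It changes $f$ by at most $C\xi^{-3/2}$, and only if it acts within $A^+$. By Eq. (7), the excess energy of the normalized state $\psi_\beta$ obeys

$$
e\le C\xi^{-3}(\zeta|A|+Ce),
$$

so $e\le|A|/R^2$. Proposition 4 then gives $\frac{d}{d\beta}\ln\|\psi_\beta\|^2\le4\Lambda|A|/R^2$. Integrating over $\beta$,

$$
\langle e^{2f}\rangle\le\exp\big(4\Lambda|A|/R^2\big).\tag{18}
$$

Give each grain the sign of $m_G$, counting zero as positive. Call a bond of the grain lattice *broken* if its two signs differ. Every term of $f$ is nonnegative, and each broken bond contributes at least $1$.

The grains along a dual circuit of length $n$ can be covered by $C(1+n\xi/R)$ blocks. By Eq. (18), the probability that all bonds of the circuit are broken is at most

$$
\exp\big(-2n+C\Lambda+Cn\Lambda\xi/R\big).
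$$

Since $\Lambda\xi/R\to0$ as $\epsilon\to0$, this is at most $e^{-3n/2}$ for $n\ge n_0=C\Lambda$.

Suppose two grains $G,G'$ have different signs. Then some broken dual circuit surrounds one of them or winds around the torus. In either case, a circuit of length $n$ passes within $Cn$ grains of $G$ or $G'$. There are at most $Cn^23^n$ such circuits. Because $3e^{-3/2}<1$, those with $n\ge n_0$ have total probability at most $\epsilon$.

A shorter circuit requires a broken bond within $Cn_0$ grains of $G$ or $G'$. Apply Eq. (16) to $\Psi$, with $A$ the whole torus. The average over bonds of $\langle1-m_Gm_{G'}\rangle$ is at most $C\Lambda\xi^2/R^2$. This bounds both the density of broken bonds and the average of $\langle1-|\bar\sigma_G^x|\rangle$. Averaging over all pairs of grains, we obtain

$$
\underset{G,G'}{\rm avg}\,\big\langle1-\bar\sigma_G^x\bar\sigma_{G'}^x\big\rangle\le C\Lambda^3\xi^2/R^2\le C\epsilon^{13/600}.
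$$

Equation (5) gives $\langle N_G^4\rangle\le C\xi^8$. By Cauchy–Schwarz,

$$
N^2-\Big\langle\Big(\sum_i\sigma_i^x\Big)^2\Big\rangle=\sum_{G,G'}\big\langle N_GN_{G'}(1-\bar\sigma^x_G\bar\sigma^x_{G'})\big\rangle\le C\epsilon^{13/1200}L^4 .
$$

Since $N\ge cL^2$, the right side is at most $\epsilon^{1/100}N^2$. Undoing the gauge transformation gives the first inequality in Eq. (2).

For the second, note that $\sigma_1^z\sigma_2^z$ anticommutes with $\sigma_1^x\sigma_3^x$, and both square to one. At fixed positions, therefore,

$$
\langle\sigma_1^z\sigma_2^z\rangle_{\mathbf r}^2\le1-\langle\sigma_1^x\sigma_3^x\rangle_{\mathbf r}^2\le2\big(1-\langle\sigma_1^x\sigma_3^x\rangle_{\mathbf r}\big).
$$

By the first inequality and Bose symmetry, the right side averages to at most $4\epsilon^{1/100}$. Thus

$$
4\langle|S^z_{\mathbf q}|^2\rangle\le N+2\epsilon^{1/200}N^2 .
$$

Since $N\ge c\epsilon^{-2}$, this completes the proof of the theorem. ∎

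## V. Conclusion

We have determined the dominant magnetic order of the spin-1/2 Bose-Hubbard model with interconversion and AF near-neighbor coupling, at weak spin coupling and in the thermodynamic limit. The ground state is a nearly saturated ferromagnet at every hopping and every positive density. In this regime there is no unpolarized superfluid and no non-magnetic Mott insulator, at odd or even filling. A large population imbalance and a large Néel moment are excluded as well.

The theorem has limits. The threshold $\epsilon_0$ produced by the proof is very small and depends on $t/U_0$ and $\mu/U_0$. We do not claim that it reaches the couplings simulated in Ref. [6]; the comparison with those data in Sec. III is perturbative. The $z$ structure factors are proved to be small, not zero. The AF phases at stronger coupling and the location of the superfluid–Mott boundary are not addressed.

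The order found here can be looked for directly. In the original gauge it is a relative phase of $\pm\pi/2$ between the two species. A $\pi/2$ spin rotation about $x$, applied before the populations are counted, converts it into an almost complete population imbalance.

## References

[1] A. Sütő, J. Phys. A **26**, 4689 (1993); E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002); K. Yang and Y.-Q. Li, arXiv:cond-mat/0209529.

[2] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).

[3] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003); L.-M. Duan, E. Demler and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003); E. Altman, W. Hofstetter, E. Demler and M. D. Lukin, New J. Phys. **5**, 113 (2003).

[4] L. de Forges de Parny *et al.*, arXiv:1105.6141.

[5] L. de Forges de Parny and V. G. Rousseau, arXiv:2011.04023.

[6] C.-C. Chang, V. G. Rousseau, R. T. Scalettar and G. G. Batrouni, arXiv:1505.00722.

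[7] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); T. Kennedy, Commun. Math. Phys. **100**, 447 (1985); OpenAI, *Spontaneous magnetization in the quantum Heisenberg ferromagnet*, preprint (2026).

[8] C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[9] C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.

[10] *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

[11] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[12] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).
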